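# A one-page proof of Wilson's theorem on almost complex structures on the six-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that on the round six-sphere no almost complex structure $J$ satisfies $[\nabla_XJ,\nabla_{JX}J]=0$ for all $X$, and that none satisfies $\nabla_{JX}J=J\nabla_XJ$ for all $X$. He also gave a quantitative refinement of each statement. We prove both statements and both refinements by applying the product rule to one $3\times7$ matrix. We also give an independent proof of the second statement, and hence of the Blanchard–LeBrun theorem, by counting the zeros of one section.

## 1. The theorem and its known proofs

Let $S^6\subset\mathbb R^7$ be the unit sphere, with metric $\langle\,,\rangle$, norm $|\cdot|$ and Levi-Civita connection $\nabla$. Let $J$ be any smooth almost complex structure on $T=TS^6$. It need not be orthogonal or integrable. We extend $\nabla$ and all tensors, including $\langle\,,\rangle$, complex-linearly in each argument. A star denotes conjugate transpose, and orthogonality in $\mathbb C^7$ refers to the Hermitian product $u^*v$.

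Let $T^{1,0},T^{0,1}\subset\mathbb C^7$ be the $+i$ and $-i$ eigenspaces of $J$. Put
$$A_X=\nabla_XJ,\qquad m(X,Z)=A_{JX}Z-JA_XZ .$$
Since $J^2=-1$, each $A_X$ anticommutes with $J$, so it interchanges $T^{1,0}$ and $T^{0,1}$.

The second refinement needs some further notation from [W]. Let $Q$ be the orthogonal projection onto $T^{0,1}$. For real tangent vectors put
$$\nu(X,Y)=\operatorname{Im}\langle QX,Y\rangle,\qquad h(X,Y)=\nu(X,JY),\qquad \|X\|^2=h(X,X).$$
Formula (1) below shows that $h$ is a $J$-invariant Riemannian metric. At any point, $Z_1,Z_2,Z_3$ denote any real tangent vectors such that the $Z_k+iJZ_k$ form an orthonormal basis of $T^{0,1}$.

**Theorem (Wilson).** *Let $J$ be any almost complex structure on $S^6$.*

**(A)** *The operators $\nabla_XJ$ and $\nabla_{JX}J$ cannot commute for every $X$. More precisely, some tangent vector $X\ne0$ satisfies*
$$\operatorname{Im}\operatorname{tr}\big([A_X,A_{JX}]\big|_{T^{0,1}}\big)=2\big(|X|^2+|JX|^2\big).$$

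**(B)** *The identity $\nabla_{JX}J=J\nabla_XJ$ cannot hold for every $X$. More precisely, some tangent vector $X\neq0$ satisfies*
$$\sum_k h\big(A_XZ_k,\,Jm(X,Z_k)\big)=\|X\|^2+\sum_k\|A_XZ_k\|^2 .$$

In each part the equation implies the first sentence, because its right side is positive. The theorem contains Corollaries 4.5, 4.6, 5.4 and 5.10 of [W]. There the refinement in (A) is stated with $\ge$, and the refinement in (B) is stated as a criterion for non-integrability (see Section 4).

**Previous proofs.** Part (B) generalizes the theorem that the round $S^6$ has no integrable orthogonal $J$. Blanchard [B] and LeBrun [L] proved that special case by embedding $S^6$ holomorphically in a Kähler manifold. Sekigawa–Vanhecke [SV], Bor–Hernández-Lamoneda [BH] and Tang [T] proved it using curvature formulas for a first Chern form. See the surveys [F, K]. These arguments assume that $J$ is orthogonal.

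For arbitrary $J$, the only earlier proof I know is Wilson's [W, §§3–5]. It uses the curvature of a tautological connection over the manifold of idempotent matrices, the Kähler structure of the Grassmannian, two Gauss-type maps, a $\bar\partial$ computation, and a list of operator identities for the real and imaginary parts of $Q$.

Complex structures on $S^6$ were announced in 2026 [CA, E], which would make the integrable case of the theorem non-vacuous. Nothing here depends on those constructions.

**What is new.** The theorem is Wilson's, and the contribution here is the proofs.

1. Section 2 proves the whole theorem. It uses no Grassmannian, curvature, characteristic class or holomorphic map. Two intrinsic expressions in $J$ and $\nabla J$ are written locally as $\sum dp_j\wedge dq_j$. In each identity, one side is visibly closed and the other is visibly global, so neither property needs a separate check. The only outside facts used are $H^2(S^6;\mathbb R)=0$ and Stokes' theorem.
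2. Section 3, which is independent of Section 2, proves the first sentence of (B) with almost no calculation. The earlier proofs all end by producing a symplectic form on $S^6$. This one instead contradicts the sign of the Euler characteristic. To my knowledge it is new even for orthogonal $J$.

The bundle $\mathbb Cx\oplus T^{0,1}$ and the two 2-forms of Section 2 are Wilson's, and the lemma below is the common last step of the earlier proofs. Computing in a moving frame is Cartan's method, used for orthogonal $J$ in [T, TY].

## 2. Proof of the theorem

**Lemma.** *Suppose a real 2-form $\gamma$ on $S^6$ is locally a sum $\sum dp_j\wedge dq_j$. Then $\gamma(X,\cdot)=0$ for some tangent vector $X\ne0$.*

*Proof.* The form is closed, so $\gamma=d\lambda$ for some 1-form $\lambda$. Hence $\int\gamma^3=\int d(\lambda\wedge\gamma^2)=0$. So $\gamma^3$ vanishes at some point, and $\gamma$ is degenerate there. ∎

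### The matrix

Write $x$ for the position vector and $d_X$ for the ordinary directional derivative. Thus $d_Xx=X$, and $d_XZ=\nabla_XZ-\langle X,Z\rangle x$ for tangent fields $Z$.

By Gram–Schmidt, near any point there is a smooth complex $3\times7$ matrix $\Theta$ with
$$\Theta\Theta^*=I,\qquad \ker\Theta=\mathbb Cx\oplus T^{0,1}.$$
On tangent vectors we have $\Theta J=i\Theta$ and $Q=I-\Theta^*\Theta$. Therefore
$$\nu(X,Y)=\operatorname{Im}\big((\Theta X)^*\Theta Y\big),\qquad h(X,Y)=\operatorname{Re}\big((\Theta X)^*\Theta Y\big).\tag{1}$$
In particular $h$ is symmetric and $J$-invariant. It is positive definite because $T^{0,1}$ contains no nonzero real vector.

For any real or complex tangent field $Z$,
$$d_X(Z+iJZ)\equiv(\nabla_XZ+iJ\nabla_XZ)+iA_XZ\equiv iA_XZ \pmod{\ker\Theta}.$$
So differentiating $\Theta x=0$ and $\Theta(Z+iJZ)=0$ gives
$$(d_X\Theta)\,x=-\Theta X,\qquad (d_X\Theta)(Z+iJZ)=-i\,\Theta A_XZ.\tag{2}$$
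Both parts of the theorem follow from (2).

### Proof of (B)

Let $p_j+iq_j$ be the 21 entries of $\Theta$, and let $\beta=\sum dp_j\wedge dq_j$. Then
$$\beta(X,Y)=\operatorname{Im}\operatorname{tr}\big((d_X\Theta)^*\,d_Y\Theta\big).$$
Compute this trace in the orthonormal basis of $\mathbb C^7$ formed by $x$, the three vectors $Z_k+iJZ_k$, and the three columns of $\Theta^*$.

The columns of $\Theta^*$ contribute $\operatorname{tr}(\Gamma_X^*\Gamma_Y)$, where $\Gamma_X=(d_X\Theta)\Theta^*$. Since $\Theta\Theta^*=I$, both $\Gamma_X$ and $\Gamma_Y$ are skew-Hermitian, so this contribution is real. By (1) and (2), the other four basis vectors give
$$\beta(X,Y)=\nu(X,Y)+\sum_k\nu(A_XZ_k,A_YZ_k).\tag{3}$$

The right side does not involve $\Theta$, so the local forms $\beta$ agree on overlaps. By the Lemma, $\beta(X,JX)=0$ for some $X\neq0$. Substituting $A_{JX}Z_k=JA_XZ_k+m(X,Z_k)$ in (3), and using $\nu(U,V)=-h(U,JV)$, we get
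$$0=\|X\|^2+\sum_k\|A_XZ_k\|^2-\sum_kh\big(A_XZ_k,Jm(X,Z_k)\big).\qquad∎$$

### Proof of (A)

Let $\theta_1,\theta_2,\theta_3$ be the rows of $\Theta$. Let $s_1,s_2,s_3$ be the dual frame of $T^{1,0}$, so that $\theta_k(s_l)=\delta_{kl}$. Differentiating $s_k+iJs_k=0$ shows that the $T^{0,1}$-component of $\nabla_Ys_k$, namely $\frac12(1+iJ)\nabla_Ys_k$, equals $-\frac i2A_Ys_k$. So in $\mathbb C^7=T^{1,0}\oplus T^{0,1}\oplus\mathbb Cx$ we have
$$d_Ys_k=\sum_l\theta_l(d_Ys_k)\,s_l-\tfrac i2A_Ys_k-\langle Y,s_k\rangle\,x .$$

Apply $d_X\theta_k$ and sum over $k$. For the first term use $(d_X\theta_k)(s_l)=-\theta_k(d_Xs_l)$. For the second use (2) with $Z=\frac12A_Ys_k$, for which $Z+iJZ=A_Ys_k$. For the third use (2) and $\sum_k\theta_k(X)s_k=\frac12(X-iJX)$. The result is
$$\sum_k(d_X\theta_k)(d_Ys_k)=-\sum_{k,l}\theta_k(d_Xs_l)\,\theta_l(d_Ys_k)-\tfrac14\operatorname{tr}\big(A_XA_Y\big|_{T^{1,0}}\big)+\tfrac12\langle X-iJX,Y\rangle .$$

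The double sum is symmetric in $X$ and $Y$. The traces of the real operator $A_XA_Y$ on $T^{1,0}$ and $T^{0,1}$ are complex conjugates. Hence the form $\alpha=4\operatorname{Im}\sum_kd\theta_k\wedge ds_k$, in which rows multiply columns, is
$$\alpha(X,Y)=\operatorname{Im}\operatorname{tr}\big([A_X,A_Y]\big|_{T^{0,1}}\big)-2\langle JX,Y\rangle+2\langle X,JY\rangle.\tag{4}$$

Again the right side does not involve $\Theta$, so $\alpha$ is global. By the Lemma, $\alpha(X,JX)=0$ for some $X\ne0$. This is the equation in (A). ∎

The proof of the theorem is complete.

## 3. A second proof that $\nabla_{JX}J=J\nabla_XJ$ is impossible

This argument adapts the classical fact that transverse zeros of holomorphic sections count positively. It uses four standard facts:

- the parametric transversality theorem;
- the signed number of zeros of a transverse section is the Euler number of the bundle;
- $\chi(S^6)=2$;
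- every complex line bundle on $S^6$ is trivial.

Use $J$ to orient $S^6$ and to regard $T$ as a complex vector bundle of rank 3. The usual connection $D_X=\nabla_X-\frac12JA_X$ commutes with $J$, so it induces a connection on the complex exterior square $\Lambda^2T$, which also has rank 3.

Suppose that $A_{JX}=JA_X$ for all $X$. Let $v_a=e_a-x_ax$ be the tangential parts of the seven coordinate vectors of $\mathbb R^7$. Then
$$D_Xv_a=-x_aX-\tfrac12JA_Xv_a$$
is complex-linear in $X$. By the product rule, so is $D_X\sigma$ for every section
$$\sigma=\sum_{a<b}c_{ab}\,v_a\wedge v_b$$
of $\Lambda^2T$ with constant coefficients $c_{ab}\in\mathbb C$.

The $v_a\wedge v_b$ span every fibre, so for generic coefficients $\sigma$ is transverse to the zero section. At each zero its derivative $D\sigma$ is a complex-linear isomorphism, and so preserves orientation. Thus the Euler number of $\Lambda^2T$ is at least $0$.

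But $\Lambda^3T$ is trivial, so $\Lambda^2T\cong T^*\cong\overline T$. Since 3 is odd, $\overline T$ is the tangent bundle with the opposite orientation. Its Euler number is $-\chi(S^6)=-2$, a contradiction. ∎

## 4. Wilson's other formulations

**The non-integrability criteria.** Expanding each bracket as $[U,V]=\nabla_UV-\nabla_VU$ shows that the Nijenhuis tensor is
$$J[X,JY]+J[JX,Y]+[X,Y]-[JX,JY]=m(Y,X)-m(X,Y).$$
So $m$ is symmetric when $J$ is integrable. By (B), $J$ is therefore not integrable if
$$\sum_k h\big(A_XZ_k,Jm(Z_k,X)\big)\ne\|X\|^2+\sum_k\|A_XZ_k\|^2\quad\text{for all }X\neq0 .$$
This condition holds if $h(A_XZ,Jm(Z,X))\le\|A_XZ\|^2$ for all $X,Z$. By Cauchy–Schwarz, it also holds if $\|m(Z,X)\|\le\|A_XZ\|$ for all $X,Z$. These are the three criteria of [W, Corollary 5.10].

**The Blanchard–LeBrun theorem.** The reduction is classical. If $J$ is orthogonal, then $A_{JX}$ and $JA_X$ are skew-adjoint, so $\langle m(X,Y),Z\rangle$ is skew in $Y,Z$. If $J$ is also integrable, this tensor is symmetric in $X,Y$. A 3-tensor with both symmetries vanishes. So $m=0$, contradicting (B).

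**Localization to curves.** A footnote in [W] sharpens the results as follows. Let $u\colon\Sigma\to S^6$ be a nonconstant $J$-holomorphic map from a closed connected Riemann surface. Then the vectors $X$ in (A) and (B) can be found at points of $u(\Sigma)$.

To see this, let $\gamma$ be $\alpha$ or $\beta$. If $\gamma(X,JX)\neq0$ for all $X\ne0$ based on $u(\Sigma)$, then by connectedness it has constant sign there. Hence $\int_\Sigma u^*\gamma\neq0$, which is impossible because $\gamma$ is exact.
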